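\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25.4mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*),itemsep=0pt}
\setlist[enumerate,2]{label=\alph*),itemsep=0pt}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\st}{\operatorname{st}}
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\Oh}{\mathbf{O}}

\title{A short proof for excluding an annotated planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorsky, Protopapas, and Wiederrecht established polynomial bounds for the structure theorem for vertex sets of bounded bidimensionality. Their argument reopens the proof of the Graph Minor Structure Theorem and follows the annotated vertices through each of its stages. We give a short proof of their theorem, with the same running time, which uses the unannotated structure theorem as a black box. In the resulting surface we place a ball around every annotated vertex. Many disjoint balls on the border of their union give a rooted grid. If there are few, Euler's formula turns the union into a single vortex.
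\end{abstract}

\section{Introduction}

Many graph problems, \textsc{Steiner Tree} among them, come with a set of terminals, and their difficulty depends on how the terminals sit in the graph. An \emph{annotated graph} $(G,R)$ is a graph $G$ together with a set $R\subseteq V(G)$ of \emph{red} vertices. A \emph{red $(k\times k)$-grid} is a minor-model of the $(k\times k)$-grid with a red vertex in every branch set. The \emph{bidimensionality} of $(G,R)$, introduced by Thilikos and Wiederrecht \cite{TWbidim}, is the largest $k$ for which such a model exists.

Protopapas, Thilikos, and Wiederrecht \cite{PTW} described the structure of annotated graphs of small bidimensionality, with exponential bounds. Gorsky, Protopapas, and Wiederrecht \cite{GPW} made the bounds polynomial. Their result has since been applied to disjoint paths \cite{CGKTW}, to the irrelevant vertex technique \cite{TWspan}, and to cycles through terminals \cite{BCW}.

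\textbf{Our main contribution.}
We give a much shorter proof of the main theorem of \cite{GPW}, including its polynomial bounds and its algorithm.

\subsection{Our result}

Let $(T,\beta)$ be a rooted tree-decomposition of $G$. Its \emph{adhesion sets} are the sets $\beta(d)\cap\beta(t)$ with $dt\in E(T)$, and its \emph{adhesion} is their largest size. The \emph{torso} at $t$ arises from $G[\beta(t)]$ by making every adhesion set at $t$ a clique. A leaf $t$ with parent $d$ is \emph{blank} if $\beta(t)\setminus\beta(d)$ has no red vertex.

An \emph{$f$-near embedding} of $G$ in a surface $\Sigma$ consists of an \emph{apex set} $A$ with $|A|\le f$ and subgraphs $G_0,\dots,G_\ell$ with $\ell\le f$ and union $G-A$, subject to the following. The graph $G_0$ is drawn in $\Sigma$. The \emph{vortices} $G_1,\dots,G_\ell$ are pairwise disjoint. Each vortex $G_i$ meets $G_0$ exactly in the vertices $v_1,\dots,v_n$ of a face, listed in order around it, and has a path-decomposition $(X_1,\dots,X_n)$ of width at most $f$ with $v_j\in X_j$ for all $j$. The \emph{interior} of $G_i$ is $V(G_i)\setminus V(G_0)$.

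\begin{theorem}[Gorsky, Protopapas, and Wiederrecht {\cite[Theorem 1.1]{GPW}}]\label{thm:main}
There is a function $f(k)\in k^{\Oh(1)}$ such that every non-negative integer $k$ and every annotated graph $(G,R)$ satisfy one of the following.
\begin{enumerate}
\item $(G,R)$ contains a red $(k\times k)$-grid.
\item $G$ has a tree-decomposition $(T,\beta)$ of adhesion at most $f(k)$ in which every node $t$ either is a blank leaf or has a torso with an $f(k)$-near embedding, in a surface of Euler-genus at most $f(k)$, such that each vertex of $\beta(t)\cap R$ lies in the apex set or in the interior of a vortex.
\end{enumerate}
One of the two outcomes can be computed in time $2^{k^{\Oh(1)}}|E(G)|^3|V(G)|\log|V(G)|$.
\end{theorem}

Our proof gives Euler-genus $\Oh(k^4)$ and at most one vortex per torso. It also locates the vertices that stand in for red vertices elsewhere in the tree. Say that $v\in\beta(d)\cap\beta(t)$, where $dt\in E(T)$, \emph{inherits red} at $t$ if some bag in the component of $T-t$ containing $d$ has a red vertex outside $\beta(t)$. In our decomposition, each such vertex lies in the apex set or in the vortex, possibly on its boundary. The formulations in \cite{PTW} and \cite[Section 6]{GPW} place these vertices in the interior. Section~\ref{sec:inherit} shows that the boundary has to be allowed.

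\subsection{Related work}

\paragraph{The previous proof.}
The proof in \cite{GPW} starts from the Society Classification Theorem, the core of the polynomial Graph Minor Structure Theorem of Gorsky, Seweryn, and Wiederrecht \cite{GSW}. It develops annotated versions of that theorem and of the Flat Wall Theorem, refines vortices repeatedly along a tree of nests, and then redoes the induction on the genus. We need none of these steps. From \cite{GSW} we take only the Local Structure Theorem, which does not mention red vertices. Our other two imports, on clique minors and on finding a mesh, are also imported in \cite{GPW}. We use no lemma proved in \cite{GPW}.

\paragraph{Origins of the ideas.}
Robertson and Seymour introduced the strategy of either finding many far-apart points of a surface or sweeping a few balls into vortices \cite{RS11,RS12,RS17}. Dvo\v{r}\'ak and Thomas \cite{DT} applied it to the neighbours of apices, and Liu \cite{Liu} applied it to terminals. These arguments rest on the metric of a respectful tangle in an embedding of large representativity. Our balls imitate that metric, but need no assumption on the representativity.

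The selection of non-interfering paths in Lemma~\ref{lem:balls} is close to an argument of Hendrey and Wood \cite{HW}. Lemma~\ref{lem:rails} is a standard rerouting argument, with versions in \cite{GSW,GPW}. The sorting and routing in Lemma~\ref{lem:grid} resemble the way red meshes are extracted from surface walls in \cite{GPW}. The final induction goes back to \cite{RS10}.

\subsection{Overview of our proof}

\begin{description}
\item[Step 1: Many nests.] Suppose that $k^2$ red vertices are surrounded by disjoint families of concentric cycles, all well linked to one further family. Then there is a red grid (Section~\ref{sec:nests}).
\item[Step 2: Balls.] In a graph drawn in a surface, enlarge each red vertex to a maximal connected set with few neighbours, and then add a fixed number of layers of faces. Maximality ensures that the layers of this \emph{ball} are well linked to a fixed root. Take a maximal disjoint family among the balls on the border of the union of all balls. If the family is large, Step 1 applies. If it is small, few disjoint paths can cross the union (Section~\ref{sec:balls}).
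\item[Step 3: The local structure theorem.] Apply Step 2 to the graph drawn by the Local Structure Theorem, treating its vortices like red vertices. The union of the balls becomes the new vortex (Section~\ref{sec:local}).
\item[Step 4: Local to global.] The usual recursion produces the tree-decomposition (Section~\ref{sec:global}).
\end{description}
The radius of the balls is fixed in advance and no ball is ever enlarged again. This is why the bounds are polynomial.

\section{Preliminaries}

\subsection{Basics}

We write $[n]=\{1,\dots,n\}$. For a vertex set $S$, let $N(S)$ be the set of its neighbours outside $S$, and let $N[S]=S\cup N(S)$. An \emph{$A$-$B$-path} meets $A$ only in its first vertex and $B$ only in its last. For a cycle $C$, a \emph{$C$-path} has two distinct ends on $C$ and shares nothing else with $C$.

\paragraph{Surfaces.}
Surfaces are compact and connected, and have no boundary unless we say so. Drawn graphs may have parallel edges but no loops, and their faces need not be disks. Drawings are piecewise linear, and algorithms receive them as triangulations. We use Euler's formula in two forms.

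\begin{observation}\label{obs:euler}
Let $\Sigma$ have Euler-genus at most $g$.
\begin{enumerate}
\item If $\Psi\subseteq\Sigma$ is a surface with boundary, then at least $2-g-\chi(\Psi)$ components of the closure of $\Sigma\setminus\Psi$ are disks. A surface with $\ell$ boundary circles has $\chi\le 2-\ell$.
\item If a simple bipartite graph with classes $Y,Z$ is drawn in $\Sigma$ and all vertices of $Y$ have degree at least $3$, then $|Y|\le 2(|Z|+g)$.
\end{enumerate}
\end{observation}
\begin{proof}
For i), $\chi(\Sigma)\ge 2-g$ is the sum of $\chi(\Psi)$ and the Euler characteristics of the components. These equal $1$ for disks and are at most $0$ otherwise. For ii), the graph has at most $2(|Y|+|Z|)+2g$ edges.
\end{proof}

\paragraph{Linear decompositions.}
A \emph{linear decomposition} of $G$ \emph{along} distinct vertices $v_1,\dots,v_n$ is a path-decomposition $(X_1,\dots,X_n)$ with $v_i\in X_i$ for all $i$. The next lemma is essentially from \cite{RS9}. We include the proof because it gives an algorithm.

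\begin{lemma}\label{lem:linear}
Suppose that for each $i<n$ some set of at most $\delta$ vertices meets all paths from $\{v_1,\dots,v_i\}$ to $\{v_{i+1},\dots,v_n\}$. Then $G$ has a linear decomposition along $v_1,\dots,v_n$ of adhesion at most $\delta$. It can be found with $n$ maximum flow computations.
\end{lemma}
\begin{proof}
Among the separations $(A_i,B_i)$ with $v_1,\dots,v_i\in A_i$ and $v_{i+1},\dots,v_n\in B_i$, choose one of minimum order and, subject to this, with $A_i$ minimal. The separations $(A_i\cap A_{i+1},B_i\cup B_{i+1})$ and $(A_i\cup A_{i+1},B_i\cap B_{i+1})$ are candidates for $i$ and $i+1$. Their orders have the same sum as those of the chosen two, so both have minimum order. Hence $A_i\subseteq A_{i+1}$, and then $B_i\supseteq B_{i+1}$. Take $X_i=A_i\cap B_{i-1}$, where $B_0=A_n=V(G)$.
\end{proof}

\subsection{Tools from graph minor structure theory}

\paragraph{Meshes.}
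An \emph{$n$-mesh} $M$ is a union of disjoint \emph{horizontal} paths $P_1,\dots,P_n$ and disjoint \emph{vertical} paths $Q_1,\dots,Q_n$ such that every $P_i\cap Q_j$ is a path, every $P_i$ is a $Q_1$-$Q_n$-path meeting $Q_1,\dots,Q_n$ in order, and the same holds with the roles exchanged. Its \emph{perimeter} is the cycle $P_1\cup P_n\cup Q_1\cup Q_n$. The horizontal and vertical paths of a \emph{submesh} are subpaths of horizontal and vertical paths of $M$, respectively.

Let $\mathcal T_M$ be the set of separations $(A,B)$ of order less than $n$ for which $B\setminus A$ contains a horizontal path of $M$. It contains exactly one orientation of each separation of order less than $n$. A $K_t$-minor-model is \emph{controlled} by $M$ if no $(A,B)\in\mathcal T_M$ of order less than $t$ has a branch set inside $A\setminus B$.

\paragraph{Renditions.}
A \emph{$\Sigma$-rendition} of $G$ consists of finitely many closed disks in $\Sigma$, called \emph{cells}, a finite set of points, called \emph{nodes} and identified with distinct vertices of $G$, and a subgraph $\sigma(c)$ for every cell $c$. We require that
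\begin{itemize}[itemsep=0pt]
\item cells meet only in nodes, and no node is in the interior of a cell,
\item $G$ is the edge-disjoint union of the graphs $\sigma(c)$, and any vertex in two of them is a node, and
\item the nodes in $\sigma(c)$ are those on the boundary of $c$.
\end{itemize}
A cell with more than three nodes is a \emph{vortex cell}, and the other cells are \emph{ordinary}. A mesh is \emph{flat} if none of its cycles lies in a single $\sigma(c)$, and some disk contains all cells carrying edges of the mesh while avoiding the interiors of all vortex cells.

The following is a weak form of the Local Structure Theorem.

\begin{proposition}[Gorsky, Seweryn, and Wiederrecht {\cite[Theorem 15.4]{GSW}}]\label{prop:lst}
There are polynomials $\mathsf{apex}(t)$ and $\mathsf{mesh}(t,n)\ge n$ such that for all $t\ge5$ and $n\ge 3$, given a $\mathsf{mesh}(t,n)$-mesh $M$ in a connected graph $G$, one can find in time $\poly(t+n)|E(G)|^3$ either
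\begin{enumerate}
\item a $K_t$-minor-model controlled by $M$, or
\item a set $A_0$ of at most $\mathsf{apex}(t)$ vertices, a surface $\Sigma$ of Euler-genus at most $t^2$, and a $\Sigma$-rendition of $G-A_0$ in which some $n$-submesh of $M$ is flat. There are at most $t^2$ vortex cells $c$, and each $\sigma(c)$ has a linear decomposition of adhesion at most $\mathsf{apex}(t)$ along the nodes of $c$, listed in order around $c$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Protopapas, Thilikos, and Wiederrecht {\cite[Theorem 3.1]{PTW}}]\label{prop:clique}
Given a $K_{3t}$-minor-model in an annotated graph $(G,R)$, one can find in time $\poly(t)|E(G)|$ either a $K_t$-minor-model with a red vertex in every branch set, or a separation $(A,B)$ of order less than $t$ such that $B\setminus A$ contains a branch set of the given model and no red vertex.
\end{proposition}

The last tool combines the search for a balanced separator with an algorithmic polynomial Grid Theorem.

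\begin{proposition}[Reed \cite{Reed}; Thilikos and Wiederrecht {\cite[Theorem 4.2]{TWsurf}}]\label{prop:mesh}
There is a polynomial $\mathsf{link}(n)\ge n$ with the following property. Let $n\ge3$ and $\theta=\mathsf{link}(n)$, and let $X$ be a set of $3\theta+1$ vertices in a connected graph $G$. In time $2^{n^{\Oh(1)}}|E(G)|^3\log|V(G)|$ one can find either a set $S$ with $|S|\le\theta$ such that every component of $G-S$ has at most $2\theta$ vertices of $X$, or an $n$-mesh $M$ with $|X\setminus B|\le\theta$ for all $(A,B)\in\mathcal T_M$.
\end{proposition}

\section{A grid theorem for linked nests}\label{sec:nests}

This section contains our main construction of a grid. From now on we fix $k\ge2$ and put
\[
p=4k^6,\qquad s=p+k+1,\qquad w=2s+p+1.
\]
In this section and the next, $H$ is a connected graph drawn in a surface $\Sigma$.

A \emph{nest} of order $n$ is a sequence of disjoint cycles $C_1,\dots,C_n$ of $H$ together with closed disks $\Delta_1\subset\dots\subset\Delta_n$ that they bound. Its \emph{core} is the subgraph drawn in $\Delta_1$, which is connected because $H$ is. Nests are \emph{disjoint} if their largest disks are. A \emph{rail} is a $C_1$-$C_n$-path that meets every $C_j$ in a path.

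\begin{lemma}\label{lem:rails}
If a nest of order $n$ has $p$ disjoint $C_1$-$C_n$-paths, then its largest disk contains a nest of order $n$ with the same $\Delta_1$ and with $p$ disjoint rails.
\end{lemma}
\begin{proof}
For $j=2,\dots,n$ in turn, shrink $\Delta_j$ as far as possible while keeping $\Delta_{j-1}$ in its interior. Then every $C_j$-path drawn in $\Delta_j$ meets $C_{j-1}$. Choose a set $\mathcal P$ of $p$ disjoint $C_1$-$C_n$-paths with the fewest edges outside the cycles. We show by induction on $j$ that each of them meets $C_j$ in a path. This is clear for $j=1$ and $j=n$, so let $1<j<n$.

By induction, no path of $\mathcal P$ returns to $C_{j-1}$ after reaching $C_j$. So none enters the interior of $\Delta_j$ after reaching $C_j$. Suppose that $P\cap C_j$ is disconnected for some $P\in\mathcal P$. Then $P$ contains a $C_j$-path $Q$, drawn outside $\Delta_j$. Together with an arc $L$ of $C_j$, it bounds a disk in the annulus between $C_j$ and $C_n$. A path of $\mathcal P$ that visits $L$ must leave this disk later, and can do so only through $Q$. Hence no path other than $P$ meets $L$. Rerouting $P$ along $L$ contradicts the choice of $\mathcal P$.
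\end{proof}

\begin{lemma}\label{lem:grid}
Let $\mathcal N_0,\mathcal N_1,\dots,\mathcal N_{k^2}$ be disjoint nests of order $s$. Suppose that for each $i\ge1$ there are $p$ disjoint paths between the first cycles of $\mathcal N_i$ and $\mathcal N_0$. Then $H$ has a minor-model of the $(k\times k)$-grid in which every branch set contains the core of some $\mathcal N_i$ with $i\ge1$. It can be found in time $\poly(k)|E(H)|^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rails} we may assume that every nest has $p$ disjoint rails. The \emph{port} of a rail is its last vertex on $C_{k+1}$.

\textbf{Linking.}
Choose $4k^4$ ports in each $\mathcal N_i$ with $i\ge1$ as \emph{sources}, $p$ in total. The $p$ ports of $\mathcal N_0$ are the \emph{sinks}. Obtain $H'$ from $H$ by deleting, for every nest, all vertices in $\Delta_{k+1}$ except sources and sinks. We claim that $H'$ has $p$ disjoint paths from sources to sinks.

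By Menger's Theorem it suffices to find one such path avoiding any given set $Z$ with $|Z|<p$. In every nest, pick one of the $p$ cycles $C_{k+2},\dots,C_s$ that avoids $Z$. The rail of some source, say in $\mathcal N_i$, avoids $Z$, and so does the rail of some sink. So does one of the $p$ given paths between $\mathcal N_i$ and $\mathcal N_0$, and it joins the picked cycles of these two nests. Reroute it along the picked cycles so that it enters the interior of none of their disks. With the two picked cycles and the outer parts of the two rails, it gives the required path in $H'-Z$. We call the resulting $p$ disjoint paths \emph{links}.

\textbf{Sorting.}
Contract every intersection of a rail with one of $C_2,\dots,C_{k+1}$ in its nest to a vertex. Cut $\mathcal N_0$ open between two consecutive rails. Its rails become \emph{columns}, ordered from left to right, and $C_{k+1},C_k,\dots,C_2$ become \emph{rows} $1,\dots,k$. Each column is linked to a rail of another nest.

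Scan the columns from the left. Whenever the current interval contains $4k^2$ columns linked to a nest that has no interval yet, give the interval to that nest and start a new one. Each interval uses at most $4k^2$ of the $4k^4$ columns of any waiting nest, so every nest receives an interval. Renumber the nests in the order of their intervals. By the Erd\H{o}s--Szekeres Theorem on monotone subsequences, the interval of $\mathcal N_i$ contains columns $y_1,\dots,y_{2k}$, from left to right, linked to rails that appear around $\mathcal N_i$ in this cyclic order.

\textbf{Routing.}
Write $i=(a-1)k+j$ with $a,j\in[k]$. For each $j'<j$, replace the part of row $j'$ between $y_{j'}$ and $y_{2j-j'}$ by the following detour. Follow $y_{j'}$, its link, and the linked rail to the cycle $C_{k+2-j'}$ of $\mathcal N_i$. Go along this cycle, in the direction that avoids the rail linked to $y_j$, to the rail linked to $y_{2j-j'}$. Return along that rail, its link, and $y_{2j-j'}$. Then join row $j$ to the core of $\mathcal N_i$ by a \emph{tail} along $y_j$, its link, and the linked rail. The detours are nested around the tail, so the rows stay disjoint and the tail meets only row $j$.

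Do this for all $i$. For each $a\in[k]$, the column $y_{2k}$ of $\mathcal N_{ak}$ is still unused, and it meets the rows in order. Cut every row just after each of these $k$ columns. The $a$th piece of row $j$ carries the tail to $\mathcal N_{(a-1)k+j}$. These pieces, with their tails and cores and the segments of the $k$ columns between the rows, form the model.

Each rerouting in Lemma~\ref{lem:rails} removes a face from a disk or lowers the number of edges outside the cycles. So there are $\Oh(s|E(H)|)$ of them, which gives the running time.
\end{proof}

\section{A covering theorem for red vertices in a surface}\label{sec:balls}

We now show that, in the absence of a grid, the red vertices can be cut out of the surface along a boundary that few disjoint paths connect to itself from the outside.

\paragraph{Regions.}
A \emph{region} $\Phi$ is a component of the complement in $\Sigma$ of a union of closed faces of $H$. Its frontier consists of edges that have $\Phi$ on exactly one side, together with their ends. A frontier vertex is \emph{pinched} if $\Phi$ occupies more than one sector around it. Splitting every pinched vertex into one copy per sector turns the closure $\overline\Phi$ into a surface $\widehat\Phi$ with boundary. We call its boundary circles the \emph{holes} of $\Phi$.

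Let $\Omega$ be the sequence of unpinched frontier vertices, listed hole by hole and in order around each hole. A \emph{transaction} is a set of disjoint paths, drawn in $\Sigma\setminus\Phi$, from some initial segment of $\Omega$ to the rest of $\Omega$.

\begin{observation}\label{obs:hubs}
Let $\Sigma$ have Euler-genus at most $g$ and let $\Phi$ have $\ell$ holes. Let $\mathcal P$ be a transaction in some graph $F$ drawn in $\Sigma\setminus\Phi$. Suppose that $F$ has a subgraph $K$ with at most $m$ components that is disjoint from $\mathcal P$ and contains a neighbour of every path of $\mathcal P$. Then $|\mathcal P|\le2(\ell+1+m+g)$.
\end{observation}
\begin{proof}
The holes split into at most $\ell+1$ arcs, none of which meets both the initial segment and the rest of $\Omega$. For each arc, draw a new vertex in $\Phi$, close to the arc, and join it to the vertices of $\Omega$ on the arc. Contract the paths and the components of $K$. Every path now has three distinct neighbours: two new vertices and a component of $K$. Apply Observation~\ref{obs:euler}~ii).
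\end{proof}

In the next lemma, $R_1$ will represent the red vertices and $R_2$ the vortex cells.

\begin{lemma}\label{lem:balls}
Let $\Sigma$ have Euler-genus at most $g$, let $R_1,R_2\subseteq V(H)$ with $|R_2|\le b$, and put $h=k^2+b+2g$. Let $O_1,\dots,O_w$ be a nest that has $p$ disjoint $O_1$-$O_w$-paths and whose largest disk avoids $R_1\cup R_2$. Then there is either
\begin{enumerate}
\item a minor-model of the $(k\times k)$-grid in $H$ in which every branch set contains $N[v]$ for some $v\in R_1$, or
\item a region $\Phi\supseteq O_1$ such that $\overline\Phi$ avoids $R_1\cup R_2$, the holes and pinched vertices of $\Phi$ number less than $h$ in total, and every transaction in $H$ has at most $52ph$ paths.
\end{enumerate}
One of the two can be found in time $\poly(h)|E(H)|^3$.
\end{lemma}
\begin{proof}
For $S\subseteq V(H)$, let $\st(S)$ be the open set consisting of $S$ and all edges and faces incident with $S$. Put $S^0=S$, and let $S^{j+1}$ be the set of vertices in $\overline{\st(S^j)}$. Then $\overline{\st(S^j)}\subseteq\st(S^{j+1})$, and $\st(S^j)$ is connected whenever $H[S]$ is.

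A \emph{cap} is a connected set $D\subseteq V(H)\setminus V(O_1)$ with $|N(D)|<p$. For $v\in R_1\cup R_2$, let $D_v$ be an inclusion-maximal cap containing $v$, or $\{v\}$ if there is none. The \emph{ball} of $v$ is
\[
B_v=\st(D_v^{s+1}).
\]
Note that two balls that meet share a face.

Let $\Gamma_j$ be the disk of $O_j$. No $D_v$ meets $\Gamma_{w-p+1}$. Otherwise $D_v$ would be a cap meeting $p$ cycles of the nest, and so would contain one of them. It would then contain one of the $p$ given paths, and so meet $O_1$. Further, if $S$ avoids $\Gamma_j$, then $S^1$ avoids $\Gamma_{j-1}$. Hence $D_v^{s+1}$ avoids $\Gamma_{s+1}$, and $\overline{B_v}$ avoids $\Gamma_s$.

Let $U$ be the union of all balls, and let $\Phi$ be the component of $\Sigma\setminus\overline U$ containing $\Gamma_s$. Then $\Phi$ is a region, and $\overline\Phi$ avoids the open set $U\supseteq R_1\cup R_2$. Call a ball \emph{exposed} if one of its faces is incident with a frontier edge of $\Phi$. Every frontier edge is incident with a face of an exposed ball. Let $\mathcal B$ be a maximal family of pairwise disjoint exposed balls, and let $m=|\mathcal B|$.

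\medskip
\textbf{Case 1:} $m\ge k^2+b+g$.

For each $B_v\in\mathcal B$, let $S_v\subseteq B_v$ be a regular neighbourhood of $\overline{\st(D_v^s)}$. These are disjoint surfaces with boundary. Let $\Psi$ be the closure of the component of $\Sigma\setminus\bigcup S_v$ that contains $\Phi$. Since $B_v$ is exposed, some curve leads from $\Phi$ to $S_v$ without meeting another ball of $\mathcal B$. So every $S_v$ shares a boundary circle with $\Psi$. By Observation~\ref{obs:euler}~i), all but at most $g$ boundary circles of $\Psi$ bound a disk component of the closure of $\Sigma\setminus\Psi$. Hence at least $m-g$ of the $S_v$ lie in pairwise disjoint disks $\Theta_v$ that avoid $\Phi$. At least $k^2$ of these have $v\in R_1$.

Fix such a $v$. For $j\in[s]$, let $C_j$ be the outer boundary of $\overline{\st(D_v^j)}$ in the disk $\Theta_v$. This closed walk is a cycle, since a repeated vertex would give a closed curve that avoids the connected set $\st(D_v^j)$ and separates it. The disk of $C_j$ has $\st(D_v^j)$ in its interior. Thus $C_1,\dots,C_s$ is a nest, and the interior of its first disk contains $N[D_v]$.

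Suppose that a set $Z$ with $|Z|<p$ meets all $C_1$-$O_1$-paths. We may assume that $Z$ avoids the interior of the first disk. Then the component of $H-Z$ containing $N[D_v]$ avoids $O_1$. So it is a cap that properly contains $D_v$, contrary to the choice of $D_v$. Hence there are $p$ disjoint $C_1$-$O_1$-paths. Lemma~\ref{lem:grid}, applied to these $k^2$ nests and $\mathcal N_0=(O_1,\dots,O_s)$, gives outcome i).

\medskip
\textbf{Case 2:} $m<k^2+b+g$, that is, $m+g<h$.

Let $\Phi$ have $\ell$ holes and $e$ pinched vertices. Adding to $\overline\Phi$ a small disk around every pinched vertex gives a surface $\Psi$ with
\[
\chi(\Psi)=\chi(\overline\Phi)\le\chi(\widehat\Phi)-e\le2-\ell-e .
\]
No ball contains a pinched vertex, so removing the small disks leaves every ball connected. Each component of $\Sigma\setminus\Psi$ borders a frontier edge. It therefore contains what remains of an exposed ball, and so of a ball in $\mathcal B$. Thus there are at most $m$ components, and Observation~\ref{obs:euler}~i) gives $\ell+e\le m+g<h$.

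Now let $\mathcal P$ be a transaction in $H$. Obtain $F$ from the part of $H$ outside $\Phi$ by adding a vertex in every face of $U$, joined to all vertices of that face. For each $B_u\in\mathcal B$, fix one added vertex adjacent to $u$ and call it an \emph{anchor}.

Let $P\in\mathcal P$ have first vertex $x$. Then $x$ lies on a face of an exposed ball $B_v$, which shares a face with some $B_u\in\mathcal B$. So $F$ has a path $T_P$ from $x$ to the anchor of $B_u$ that runs to $D_v$, on to the shared face, and then to $D_u$. It can be chosen with at most $3(s+1)$ vertices of $H$ outside $D_v\cup D_u\cup\{x\}$. The paths of $\mathcal P$ start outside $U$, so any of them that meets a cap $D_v$ also meets $N(D_v)$. Hence at most $p$ of them meet $D_v$, and likewise $D_u$. In total, $T_P$ meets at most $3(s+1)+2p\le6p$ paths of $\mathcal P\setminus\{P\}$.

Draw an arc from $P$ to $P'\neq P$ when $T_P$ meets $P'$. This digraph has out-degree at most $6p$, so its underlying graph is $(12p+1)$-colourable. Take an independent set $\mathcal P'$ of size at least $|\mathcal P|/(13p)$. For $P\in\mathcal P'$, keep only the part of $T_P$ after its last vertex on $P$. The union $K$ of these parts avoids $\mathcal P'$ and contains a neighbour of each of its paths. Every component of $K$ contains one of the $m$ anchors. Observation~\ref{obs:hubs} gives $|\mathcal P'|\le2(\ell+1+m+g)\le4h$. So $|\mathcal P|\le52ph$, and outcome ii) holds.

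\medskip
For the algorithm, a cap $D$ is not maximal exactly if some cap contains $D\cup\{x\}$ with $x\in N(D)$. A flow computation decides this for each $x$ in time $\Oh(p|E(H)|)$. So all sets $D_v$ are found in time $\Oh(p^2|V(H)|^2|E(H)|)$. The balls, $\Phi$, $\mathcal B$, and the nests are found by graph searches, and disks are recognised by their Euler characteristic.
\end{proof}

\section{A local structure theorem for annotated graphs}\label{sec:local}

We now transfer Lemma~\ref{lem:balls} from drawn graphs to all graphs. For $W\subseteq V(G)$, let $G_W$ arise from $G[W]$ by making $N(J)$ a clique for every component $J$ of $G-W$.

\begin{theorem}\label{thm:local}
There are $\alpha,\mu\in k^{\Oh(1)}$ with $k^2\le\alpha<\mu$ such that, given a $\mu$-mesh $M$ in a connected annotated graph $(G,R)$, one can find in time $\poly(k)|E(G)|^3$ one of the following.
\begin{enumerate}
\item A red $(k\times k)$-grid.
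\item A separation $(A,B)\in\mathcal T_M$ of order less than $k^2$ with no red vertex in $B\setminus A$.
\item Sets $A_1\subseteq W\subseteq V(G)$ with $|A_1|\le\alpha$, and graphs $G_0,G_1$ with $G_W-A_1=G_0\cup G_1$, such that:
\begin{enumerate}
\item $G_0$ has no red vertex and is drawn in a surface of Euler-genus $\Oh(k^4)$, with $V(G_0\cap G_1)$ on the boundary of a disk that otherwise avoids the drawing;
\item $G_1$ has a linear decomposition along this boundary with bags of size at most $\alpha$;
\item every component $J$ of $G-W$ has $|N(J)|\le\alpha$ and $(N[J],V(G)\setminus J)\in\mathcal T_M$, and if $J$ contains a red vertex, then $N(J)\subseteq A_1\cup V(G_1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Put $t=3k^2$, $b=g=t^2$, $a=\mathsf{apex}(t)$, and $h=k^2+b+2g$. Let
\[
\delta=53ph(1+ab),\quad \alpha=a+h+2\delta+3,\quad r=\alpha+1,\quad \mu=\mathsf{mesh}\big(t,4k(r+2w)\big).
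\]
Apply Proposition~\ref{prop:lst}. If it returns a clique minor, apply Proposition~\ref{prop:clique}. A red $K_{k^2}$-model gives outcome i). A separation gives outcome ii), since the clique minor is controlled by $M$. So we may assume that we have $A_0$ and a $\Sigma$-rendition of $G-A_0$ with a flat submesh $M'$ of order $4k(r+2w)$.

\medskip
\textbf{Step 1: The drawn graph.}
We draw a graph $H^+$ on the nodes. If two nodes of an ordinary cell $c$ are joined by a path in $\sigma(c)$ with no further node, we join them by an edge along the boundary of $c$. For a vortex cell whose linear decomposition runs along $x_1,\dots,x_n$, we draw the path $x_1\dots x_n$ along its boundary and call its edges \emph{virtual}. A path of $G-A_0$ between two nodes that uses only ordinary cells \emph{projects} to a path of $H^+$ with the same nodes and no virtual edge.

If a horizontal and a vertical path of $M'$ are not on the perimeter, then their intersection contains a node. Otherwise it lies inside one ordinary cell, where $M'$ forms a forest, and the four edges leaving the intersection would lead to four distinct nodes of that cell. So the paths of $M'$ off the perimeter project to a mesh, which is drawn in a disk avoiding the interiors of the vortex cells. A mesh has an essentially unique drawing in the sphere. Hence, of two disjoint submeshes of order $k(r+2w)$, at least one has its perimeter as its outer boundary in that disk. Call it $M''$.

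Delete the virtual edges from $H^+$, and let $H$ be the component containing $M''$. The interior of each cell lies in a face of $H$. Let $R_2$ consist of one vertex from each face that holds a vortex cell.

A \emph{flap} is a component of what remains of $\sigma(c)$, for an ordinary cell $c$, after deleting its nodes. The neighbours of a flap in $G-A_0$ are pairwise joined by edges drawn on $c$. Let $R_1$ be the set of vertices of $H$ that are red or adjacent to a flap containing a red vertex.

\medskip
\textbf{Claim 1.} \emph{A model of the $(k\times k)$-grid in $H$ in which every branch set contains $N_H[v]$ for some $v\in R_1$ yields a red $(k\times k)$-grid in $G$.}

Choose a spanning tree of each branch set and one edge for each edge of the grid. The grid is simple and triangle-free, so the chosen edges form no triangle. Hence each cell carries at most two chosen edges, and these have a common end $u$. Each of them stands for an edge of $G$ or for a flap adjacent to both of its ends. Add these flaps to the branch set of $u$. This gives a model in $G$.

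Now let a branch set contain $N_H[v]$, where $v\in R_1$ is not red. Then $v$ is adjacent to a flap with a red vertex, and all neighbours of this flap in $G-A_0$ lie in $N_H[v]$. So the flap was not given to another branch set, and we may add it to this one. This proves the claim.

\medskip
\textbf{Step 2: The region.}
Split $M''$ into $k^2$ disjoint submeshes of order $r+2w$, arranged as a grid, and call them \emph{blocks}. In a block, the $w$ concentric cycles just inside the perimeter form a nest $O_1,\dots,O_w$, where $O_1$ is the perimeter of the central $r$-submesh. The vertical paths give $r\ge p$ disjoint $O_1$-$O_w$-paths. The largest disk of this nest avoids $R_2$.

If this disk meets $R_1$ for every block, then the subgraphs of $H$ drawn in the disks of the blocks extend to a model as in Claim 1. Otherwise, apply Lemma~\ref{lem:balls} to the nest of a block where it does not. By Claim 1 we may assume that we obtain a region $\Phi$, say with $\ell$ holes and with $\Omega=(v_1,\dots,v_n)$. Let $A_1$ consist of $A_0$ and the pinched vertices.

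Call a cell \emph{inner} if its interior lies in $\Phi$, and \emph{outer} otherwise. All vortex cells are outer, because $\overline\Phi$ avoids $R_2$. No node of an outer cell lies in $\Phi$, so a vertex shared by an inner and an outer cell is a frontier vertex. Let $G_{\mathrm{out}}$ be the union of $\Omega$ and the graphs $\sigma(c)$ of the outer cells, with the pinched vertices deleted.

\medskip
\textbf{Claim 2.} \emph{For each $i<n$, some set of at most $\delta$ vertices meets all paths of $G_{\mathrm{out}}$ from $\{v_1,\dots,v_i\}$ to $\{v_{i+1},\dots,v_n\}$.}

Consider a transaction in $H^+$ between these two sets. Its paths that avoid all nodes of vortex cells lie in $H$, so there are at most $52ph$ of them. For the other paths, draw a vertex in each vortex cell and join it to the nodes of that cell. Observation~\ref{obs:hubs} shows that there are at most $2(\ell+1+b+g)\le4h$ of them. By Menger's Theorem, a set $Z$ of at most $53ph$ nodes separates the two sets in the part of $H^+$ outside $\Phi$.

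Enlarge $Z$ to $Z^+$ as follows. Whenever a vortex cell has nodes $x_1,x_2,\dots$ and bags $L_1,L_2,\dots$, and $x_j\in Z$ is not its last node, add $L_j\cap L_{j+1}$. Then $|Z^+|\le\delta$. Suppose that a path of $G_{\mathrm{out}}-Z^+$ joins the two sets, and split it at its nodes. A piece in an ordinary cell projects to an edge. A piece in a vortex cell between $x_j$ and $x_{j'}$, where $j<j'$, meets $L_q\cap L_{q+1}$ for all $j\le q<j'$. Hence the virtual path $x_j\dots x_{j'}$ avoids $Z$. We obtain a walk in $H^+-Z$ outside $\Phi$ between the two sets, a contradiction. This proves the claim.

\medskip
\textbf{Step 3: The near embedding.}
By Lemma~\ref{lem:linear}, $G_{\mathrm{out}}$ has a linear decomposition $(X_1,\dots,X_n)$ along $\Omega$ of adhesion at most $\delta$. (If $\Omega$ is empty, we use no bags.) Let
\[
W=A_0\cup\big(V(H)\cap\overline\Phi\big)\cup\bigcup_{i<n}(X_i\cap X_{i+1}),\qquad Y_i=X_i\cap W .
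\]
Each $Y_i$ consists of $v_i$ and at most two adhesion sets, so $|Y_i|\le2\delta+1$. The vertices of $W$ in inner cells lie in $V(H)\cap\overline\Phi$.

Let $J$ be a component of $G-W$. As $J$ avoids the frontier, it meets only outer cells or only inner cells. In the first case, $J$ lies in a single $X_i$ and $N(J)\subseteq A_1\cup Y_i$, or $\Omega$ is empty and $N(J)\subseteq A_1$. In the second case, suppose that $J$ has a neighbour $v\notin A_0$, so that $v\in V(H)\cap\overline\Phi$. Then $J$ contains no node, because projecting a path from $v$ would place that node in $V(H)\cap\overline\Phi\subseteq W$. So $J$ is a flap. It has no red vertex, since $v\notin R_1$. Its at most three neighbours outside $A_0$ are pairwise joined by edges of $H$ in $\overline\Phi$. In all cases $|N(J)|\le\alpha$, and $N(J)\subseteq A_1\cup\bigcup_iY_i$ if $J$ contains a red vertex.

Let $G_1=\bigcup_iG_W[Y_i]$, which satisfies b). Let $G_0$ consist of the unpinched vertices of $H$ in $\overline\Phi$ and the edges of $G_W-A_1$ that are not in $G_1$. Each of these edges comes from an inner cell, so it is an edge of $H$ in $\overline\Phi$. Thus $G_0$ is drawn in $\widehat\Phi$. It has no red vertex, and it meets $G_1$ exactly in $\Omega$. Join consecutive holes of $\widehat\Phi$ by bands, so that they become one boundary circle carrying $\Omega$ in order, and close this circle with a disk. The resulting surface has Euler-genus at most $g+2\ell\in\Oh(k^4)$. This gives a).

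Finally, $r$ vertical paths of $M$ meet $V(O_1)\subseteq W$. If a component $J$ of $G-W$ contained a horizontal path of $M$, each of them would meet $N(J)$. This is impossible, as $r>\alpha$. So $(N[J],V(G)\setminus J)\in\mathcal T_M$, and c) holds.

The running time follows from those of the statements we applied, since $H^+$ has $\poly(k)|E(G)|$ edges.
\end{proof}

\section{A polynomial structure theorem for bidimensionality}\label{sec:global}

It remains to pass from the local to the global statement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge2$. We may also assume that $G$ is connected, since decompositions of the components can be joined at an empty root bag. Let $\alpha$ and $\mu$ be as in Theorem~\ref{thm:local}, and let $\theta=\mathsf{link}(\mu)$. We prove by induction on $|V(G)\setminus X|$ that, for every $X\subseteq V(G)$ with $|X|\le3\theta$, there is a red grid or a decomposition as in ii) whose root has a near embedding with $X$ in the apex set.

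If $|V(G)|\le3\theta$, take a single bag and make it the apex set. Otherwise, extend $X$ to a set $X'$ of size $3\theta+1$. Apply Proposition~\ref{prop:mesh}, and if it returns a $\mu$-mesh $M$, apply Theorem~\ref{thm:local} to $M$. Unless we find a red grid, we choose the root bag $\beta_0\supseteq X'$ as follows. In each case, $J$ denotes a component of $G-\beta_0$.

\textbf{Case 1:} We obtain a set $S$ from Proposition~\ref{prop:mesh}. Let $\beta_0=X'\cup S$, all of it in the apex set. Then $|N(J)|\le\theta+2\theta$.

\textbf{Case 2:} We obtain a separation $(A,B)$. Let $\beta_0=X'\cup(A\cap B)$, all of it in the apex set. If $J\subseteq B\setminus A$, attach a blank leaf with bag $N[J]$, whose adhesion set has size at most $4\theta+1$. Otherwise $N(J)\subseteq(A\cap B)\cup(X'\setminus B)$, so $|N(J)|\le2\theta$.

\textbf{Case 3:} We obtain a set $W$. Let $\beta_0=W\cup X'$. Each $J$ lies in a component $J_0$ of $G-W$, and $N(J)\subseteq N(J_0)\cup(X'\cap J_0)$. By c) and the choice of $M$, we have $|N(J)|\le\alpha+\theta\le2\theta$. Moreover, $G_{\beta_0}-X'$ is a subgraph of $G_W$.

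We use the apex set $A_1\cup X'$, and we restrict $G_0$ and $G_1$ to the torso minus this set. The bag of each deleted boundary vertex of $G_1$ is merged into that of a nearest remaining one. If fewer than three boundary vertices remain, then $G_1$ has at most $(3\theta+3)\alpha$ vertices, and we move it to the apex set as well. Otherwise, for every two cyclically consecutive boundary vertices, we attach a blank leaf with these two vertices as its bag. The torso then contains a cycle through the boundary vertices, which we draw in the empty disk so that it bounds a face. The result is an $\Oh(\alpha\theta)$-near embedding with at most one vortex. By a), its red vertices lie in the apex set or in the interior of the vortex.

\medskip
For every component $J$ that has not become a leaf, we have $|N(J)|\le3\theta$ and $|J|<|V(G)\setminus X|$. Apply the induction hypothesis to the connected graph $G[N[J]]$ and the set $N(J)$, and attach the resulting decomposition to the root. The clique that this adds to the torso of the child lies in its apex set. So the whole decomposition satisfies ii) with $f(k)\in\Oh(\alpha\theta)$.

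A vertex that inherits red from the side of the parent lies in $X$, and hence in the apex set. By c), one that inherits red from a child lies in the apex set or in the vortex. This is the addition announced in the introduction.

Every recursive call places a vertex in its root bag that is in no earlier root bag, so there are at most $|V(G)|$ calls. Each takes time $2^{k^{\Oh(1)}}|E(G)|^3\log|V(G)|$.
\end{proof}

\section{Vertices that inherit red}\label{sec:inherit}

We close by showing that vertices that inherit red cannot in general be kept off the boundaries of the vortices.

\begin{observation}
For every $f$ there is an annotated planar graph of bidimensionality at most $2$ that has no decomposition as in Theorem~\ref{thm:main}~ii), with bound $f$, in which the vertices that inherit red also lie in the apex set or in the interior of a vortex.
\end{observation}
\begin{proof}
Draw a deep complete $(2f+2)$-ary tree in the plane, join the vertices of each level by a path from left to right, and colour the leaves red. All red vertices lie on one face. A $(3\times3)$-grid with a universal vertex added is not planar, so there is no red $(3\times3)$-grid. The levels and disjoint downward paths form large grid minors, so we may assume that the treewidth is at least $f$.

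If a separation $(A,B)$ of order at most $f$ has no red vertex in $A\setminus B$, then $A\setminus B$ is empty. Indeed, a deepest vertex of $A\setminus B$ would have $2f+2$ children in $A\cap B$.

Suppose that the decomposition exists. By the last paragraph, the bags of blank leaves have size at most $f$. Let $t$ be any other node, and let $G_0$ be the drawn part of its torso. A vertex of $G_0$ is not red and does not inherit red. So it has $2f+2$ children, and by the last paragraph they all lie in $\beta(t)$. Hence
\[
(2f+2)|V(G_0)|\le|\beta(t)|\le f+(f+1)|V(G_0)| .
\]
So $G_0$ is empty and $|\beta(t)|\le f$. Thus the treewidth is less than $f$, a contradiction.
\end{proof}

\end{document}
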